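# An elementary proof of the characterization of $\mathcal H(b)=\mathcal D(\mu)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellavita, Dellepiane and Luo recently determined when a de Branges–Rovnyak space equals a harmonically weighted Dirichlet space. Their proof uses a maximum principle on sublevel sets in one direction and the corona theorem for countably many functions in the other. We replace each of these arguments by a one-line identity and the product rule. The resulting proof is short and invokes no corona theorem. It applies without change to superharmonic weights.

## 1. Introduction

Let $m$ and $A$ be normalized arc length on $\mathbb T$ and normalized area on $\mathbb D$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(m)$. Let $P_+$ be the orthogonal projection onto $H^2$, and put $T_\phi f=P_+(\phi f)$.

For $b$ in the closed unit ball of $H^\infty$, the de Branges–Rovnyak space $\mathcal H(b)$, with norm $\|\cdot\|_b$, is the Hilbert space with reproducing kernel $(1-\overline{b(w)}b(z))/(1-\bar wz)$. If $b$ is not an extreme point of the ball, its *Pythagorean mate* is the outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ a.e. on $\mathbb T$.

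For a finite positive Borel measure $\mu$ on $\mathbb T$, put
$$
V_\mu(z)=\int\frac{d\mu(\zeta)}{|1-\bar\zeta z|^2}\quad(z\in\overline{\mathbb D}),\qquad
P_\mu(z)=(1-|z|^2)V_\mu(z)\quad(z\in\mathbb D).
$$
The space $\mathcal D(\mu)$ consists of the $f\in H^2$ for which
$$
D_\mu(f)=\int_{\mathbb D}|f'|^2P_\mu\,dA<\infty ,
$$
with norm $\|f\|_\mu^2=\|f\|^2+D_\mu(f)$. Both $\mathcal H(b)$ and $\mathcal D(\mu)$ are Hilbert spaces continuously embedded in $H^2$. If they coincide as sets, their norms are therefore equivalent, by the closed graph theorem.

**Theorem** (Bellavita–Dellepiane–Luo [3, Theorem 1.3]). *We have $\mathcal H(b)=\mathcal D(\mu)$ if and only if both of the following hold.*

*(i) $b$ is non-extreme and $\inf_{\mathbb D}(|a|+|b|)>0$.*

*(ii) There are constants $c,C>0$ such that $c\le |a|^2(1+V_\mu)\le C$ on $\mathbb D$.*

### Previous work

Sarason [14] found the first instance of this equality, with $\mu$ a point mass. Chevrot, Guillot and Ransford [4] determined when the two norms are equal. Costara and Ransford [5] treated rational $a$, and proved the general necessary condition $1+V_\mu\asymp1+|b/a|^2$. Finitely supported measures were treated in [6], and a class of infinitely supported measures in [2].

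The general theorem is from [3]. Luo [9] extended it to measures on $\overline{\mathbb D}$ by the same method. As far as I know, this is the only proof in the literature. It has three parts, in which $\mathcal M(\bar a)$ denotes $T_{\bar a}H^2$.

1. *Necessity.* A lower bound from [6] for local Dirichlet integrals of the kernels of $\mathcal H(b)$ shows that $V_\mu$ is bounded on the sublevel sets of $b$. The Costara–Ransford condition, a gluing of subharmonic functions and a boundary limit argument then give (i) and (ii).
2. *Condition (ii) implies $\mathcal D(\mu)=\mathcal M(\bar a)$.* An orthonormal basis of $L^2(\mu)$ is used to build an $\ell^2$-valued multiplier. Rosenblum's corona theorem for countably many functions [11] is applied to it, and its adjoint is computed on polynomials. The density of polynomials in $\mathcal D(\mu)$ completes the argument.
3. *Condition (i) implies $\mathcal H(b)=\mathcal M(\bar a)$.* This classical consequence of Carleson's corona theorem is quoted.

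### What is new

The contribution of this paper is a simpler proof of parts 1 and 2.

For part 1, with $k_w=(1-\bar wz)^{-1}$, we differentiate the identity
$$
bk_w=b(w)k_w+\frac{z-w}{1-\bar wz}\cdot\frac{b-b(w)}{z-w}.
$$
This leads directly to $1\lesssim|a|^2(1+V_\mu)\lesssim|a|^2+|b|^2$, which contains both inequalities of the theorem. No sublevel sets or subharmonic functions are needed.

For part 2, the identity
$$
ap'=2(ap)'-\frac{(a^2p)'}{a}
$$
shows that the hard inclusion $\mathcal D(\mu)\subset\mathcal M(\bar a)$ follows by duality from the easy inclusion $aH^2\subset\mathcal D(\mu)$. This removes the countable corona theorem, the vector-valued multipliers and the density theorem.

Part 3 could be quoted, as it is in [3]. Section 5 gives a short direct proof by a known method, so that nothing here depends on Carleson's theorem either.

## 2. Standard facts

**The space $\mathcal H(b)$.** We use two textbook facts [13, Chapters IV and V]. First, $\mathcal H(b)$ contains the polynomials if and only if $b$ is non-extreme. Second, for non-extreme $b$, a function $f\in H^2$ belongs to $\mathcal H(b)$ if and only if
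$$
T_{\bar b}f=T_{\bar a}f^+\quad\text{for some }f^+\in H^2.
$$
In that case $f^+$ is unique and $\|f\|_b^2=\|f\|^2+\|f^+\|^2$.

**The Littlewood–Paley identity.** Put $d\lambda=\log(1/|z|^2)\,dA$, and write $\|\cdot\|_\lambda$ for the norm of $L^2(\lambda)$. We have
$$
\int|z|^{2n}d\lambda=\frac1{(n+1)^2},\qquad \int|z|^{2n}(1-|z|^2)\,dA=\frac1{(n+1)(n+2)}.
$$
Expanding in power series gives, for $f,g\in H^2$ and $F$ holomorphic on $\mathbb D$,
$$
\langle f,g\rangle=f(0)\overline{g(0)}+\int f'\,\overline{g'}\,d\lambda,\qquad \|f'\|_\lambda\le\|f\|, \tag{1}
$$
$$
\tfrac12\|F\|_\lambda^2\le\int|F|^2(1-|z|^2)\,dA\le\|F\|_\lambda^2. \tag{2}
$$

**The local Dirichlet integral.** Write $D_\zeta=D_{\delta_\zeta}$, so that $D_\mu=\int D_\zeta\,d\mu(\zeta)$. We need only the elementary half of the Richter–Sundberg formula [10]:
$$
D_\zeta\big(\alpha+(z-\zeta)g\big)=\|g\|^2\qquad(\alpha\in\mathbb C,\ g\in H^2). \tag{3}
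$$
To check it, rotate so that $\zeta=1$. Integration in polar coordinates gives $\int (z^j)'\,\overline{(z^l)'}\,P_{\delta_1}\,dA=\min(j,l)$. Hence the functions $((z-1)z^n)'$, $n\ge0$, are orthonormal in $L^2(P_{\delta_1}dA)$, and (3) follows by expanding $g$ in its Taylor series.

## 3. Necessity

Assume that $\mathcal H(b)=\mathcal D(\mu)$. The polynomials lie in $\mathcal D(\mu)$, so $b$ is non-extreme. Fix $w\in\mathbb D$ and put
$$
k=\frac1{1-\bar wz},\qquad \varphi=\frac{z-w}{1-\bar wz},\qquad Qf=\frac{f-f(w)}{z-w}.
$$
The implied constants in this section do not depend on $w$. We compare the two norms on the three functions $k$, $bk$ and $Qb$.

**Norms in $\mathcal H(b)$.** The following formulas are classical (see [12, 13]):
$$
k^+=\overline{b(w)/a(w)}\;k,\qquad (bk)^+=\big(1/\overline{a(w)}-a\big)k,\qquad (Qb)^+=-Qa .
$$
The first holds because $T_{\bar f}k=\overline{f(w)}k$ for $f\in H^\infty$. The second holds because
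$$
T_{\bar b}(bk)+T_{\bar a}(ak)=k=T_{\bar a}\big(k/\overline{a(w)}\big).
$$
The third holds because, on $\mathbb T$, the function
$$
\bar b\,Qb+\bar a\,Qa=\overline{zk}\,\big(1-b(w)\bar b-a(w)\bar a\big)
$$
is orthogonal to $H^2$. Since $|Qa|,|Qb|\le2|k|$ on $\mathbb T$, we obtain
$$
\|k\|_b^2=\Big(1+\frac{|b(w)|^2}{|a(w)|^2}\Big)\|k\|^2,\qquad
\|bk\|_b\ge\Big(\frac1{|a(w)|}-1\Big)\|k\|,\qquad
\|Qb\|_b^2\le8\|k\|^2. \tag{4}
$$

**The upper bound for $V_\mu$.** This is the argument of [5, Theorem 3.3]. We have $(zk)'=k^2$ and $zk=\zeta k(\zeta)+(z-\zeta)k(\zeta)k$. Thus (3) gives
$$
\int|k|^4P_\mu\,dA=D_\mu(zk)=V_\mu(w)\|k\|^2. \tag{5}
$$
As $k'=\bar wk^2$, it follows that $\|k\|_\mu^2=(1+|w|^2V_\mu(w))\|k\|^2$. Now $V_\mu$ is bounded on $\{|w|\le\frac12\}$, and $\|k\|_\mu\lesssim\|k\|_b$. By (4),
$$
1+V_\mu(w)\lesssim1+|w|^2V_\mu(w)\lesssim1+\frac{|b(w)|^2}{|a(w)|^2}. \tag{6}
$$

**The lower bound for $V_\mu$.** Differentiate the identity
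$$
bk=b(w)k+\varphi\,Qb .
$$
Since $|\varphi|\le1$, $\varphi'=(1-|w|^2)k^2$ and $\|Qb\|_\infty\le2/(1-|w|)$, we get
$$
|(bk)'|\le5|k|^2+|(Qb)'|\qquad\text{on }\mathbb D .
$$
By (4), $D_\mu(Qb)\lesssim\|Qb\|_b^2\le8\|k\|^2$. Together with (5), this gives
$$
\|bk\|_b^2\lesssim\|bk\|_\mu^2\le\|k\|^2+50V_\mu(w)\|k\|^2+2D_\mu(Qb)\lesssim(1+V_\mu(w))\|k\|^2 .
$$
The middle estimate in (4) now yields
$$
|a(w)|^{-2}\lesssim1+V_\mu(w). \tag{7}
$$

Multiplying (6) and (7) by $|a(w)|^2$, we conclude that
$$
1\lesssim|a|^2(1+V_\mu)\lesssim|a|^2+|b|^2\le2\qquad\text{on }\mathbb D .
$$
This proves both (i) and (ii). $\square$

## 4. Condition (ii) implies $\mathcal D(\mu)=\mathcal M(\bar a)$

We use the usual duality test. A function $f\in H^2$ belongs to $\mathcal M(\bar a)$ if there is a constant $C_f$ such that
$$
|\langle f,p\rangle|\le C_f\|ap\|\qquad\text{for all polynomials }p. \tag{8}
$$
Indeed, the functional $ap\mapsto\langle p,f\rangle$ is then bounded, so it is represented by some $v\in H^2$. Thus $\langle p,f\rangle=\langle ap,v\rangle=\langle p,T_{\bar a}v\rangle$ for all $p$, and $f=T_{\bar a}v$.

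Assume (ii).

**The inclusion $\mathcal M(\bar a)\subset\mathcal D(\mu)$.** Let $\phi\in L^2(m)$. If $\psi=\phi/(z-\zeta)$ lies in $L^2(m)$, then
$$
P_+\phi=\widehat\psi(-1)+(z-\zeta)P_+\psi ,
$$
so $D_\zeta(P_+\phi)\le\|\psi\|^2$ by (3). This bound is trivial if $\|\psi\|=\infty$. Integrating it against $\mu$ gives
$$
D_\mu(P_+\phi)\le\int_{\mathbb T}|\phi|^2V_\mu\,dm .
$$
By (ii) and Fatou's lemma along radii, $|a|^2(1+V_\mu)\le C$ a.e. on $\mathbb T$. Taking $\phi=\bar ah$ and then $\phi=ah$, we obtain
$$
\|T_{\bar a}h\|_\mu^2\le C\|h\|^2,\qquad\|ah\|_\mu^2\le C\|h\|^2\qquad(h\in H^2). \tag{9}
$$
The first inequality proves the inclusion.

**The inclusion $\mathcal D(\mu)\subset\mathcal M(\bar a)$.** For every $f\in\mathcal D(\mu)$, the lower bound in (ii), together with (1) and (2), gives
$$
\|f'/a\|_\lambda^2\le\frac2c\int|f'|^2(1-|z|^2)(1+V_\mu)\,dA\le\frac2c\,\|f\|_\mu^2 . \tag{10}
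$$
Let $p$ be a polynomial and put $h=ap$. By the product rule,
$$
ap'=2h'-\frac{(ah)'}{a}.
$$
Apply (10) to $ah$, and then use the second inequality in (9):
$$
\|ap'\|_\lambda\le2\|h\|+\sqrt{2/c}\;\|ah\|_\mu\le\big(2+\sqrt{2C/c}\,\big)\|ap\| .
$$
Also $|p(0)|\le\|ap\|/a(0)$. Hence, for $f\in\mathcal D(\mu)$, (1) and the Cauchy–Schwarz inequality give
$$
|\langle f,p\rangle|\le|f(0)|\,|p(0)|+\|f'/a\|_\lambda\,\|ap'\|_\lambda\lesssim\|f\|_\mu\|ap\| .
$$
This is (8), so $f\in\mathcal M(\bar a)$. $\square$

## 5. Condition (i) implies $\mathcal H(b)=\mathcal M(\bar a)$

This implication is classical; see [12] and [7, Chapter 28]. The proof below uses Wolff's device of applying Green's formula, in the elementary form presented by Gamelin [8].

Co-analytic Toeplitz operators commute, so $T_{\bar b}(T_{\bar a}h)=T_{\bar a}(T_{\bar b}h)$. Hence $\mathcal M(\bar a)\subset\mathcal H(b)$.

Conversely, let $f\in\mathcal H(b)$, and put $g=b\bar f-a\overline{f^+}$ on $\mathbb T$. Then $P_+\bar g=0$, so $g\in zH^2$. Moreover, $f=\bar a(af+bf^+)+b\bar g$ on $\mathbb T$. For a polynomial $p$ and $h=ap$, we therefore have
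$$
\langle f,p\rangle=\langle af+bf^+,h\rangle+\langle b,pg\rangle .
$$
By (8), it suffices to prove that $|\langle b,pg\rangle|\lesssim\|g\|\,\|h\|$.

Put $\rho=|a|^2+|b|^2$, which is bounded below on $\mathbb D$ by (i), and let $u=\overline{pg}\,b/\rho$. Then $u$ is smooth on $\mathbb D$ and $u(0)=0$, so Green's formula gives
$$
\int_{\mathbb T}u(r\xi)\,dm(\xi)=\int_{|z|<r}\bar\partial\partial u\,\log\frac{r^2}{|z|^2}\,dA\qquad(0<r<1).
$$
As $r\to1$, we have $g(r\,\cdot)\to g$ in $L^2(m)$, and $(\bar pb/\rho)(r\,\cdot)\to\bar pb$ boundedly a.e. Hence
$$
|\langle b,pg\rangle|\le\int|\bar\partial\partial u|\,d\lambda . \tag{11}
$$

Let $W=ab'-a'b$. The quotient rule gives $\partial(b/\rho)=\bar aW/\rho^2$, and therefore
$$
\partial u=\frac{W\,\overline{hg}}{\rho^2},\qquad
\bar\partial\partial u=\frac{W\,\overline{(hg)'}}{\rho^2}-\frac{2W\,\overline{hg}\;\bar\partial\rho}{\rho^3}.
$$
Both $|W|$ and $|\bar\partial\rho|$ are at most $\omega=|a'|+|b'|$. By (11) and the Cauchy–Schwarz inequality,
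$$
|\langle b,pg\rangle|\lesssim\|\omega g\|_\lambda\|h'\|_\lambda+\|g'\|_\lambda\|\omega h\|_\lambda+\|\omega g\|_\lambda\|\omega h\|_\lambda .
$$
For $v\in H^2$, the identity $a'v=(av)'-av'$ and (1) give $\|a'v\|_\lambda\le2\|v\|$. The same holds with $b$ in place of $a$, so $\|\omega v\|_\lambda\le4\|v\|$. The right-hand side above is thus at most $24\|g\|\,\|h\|$, as required. $\square$

Under (i) and (ii), Sections 4 and 5 give $\mathcal H(b)=\mathcal M(\bar a)=\mathcal D(\mu)$. Together with Section 3, this proves the Theorem.

## 6. Two complements

**The outer factor.** Suppose that $\mathcal H(b)=\mathcal D(\mu)$, and let $b_o$ be the outer factor of $b$. It has the same mate $a$, and $|b_o|\ge|b|$ on $\mathbb D$. So $b_o$ also satisfies (i) and (ii), and $\mathcal H(b_o)=\mathcal D(\mu)$. This recovers [3, Theorem 1.2], which answered Question 6.3 of [5].

**Superharmonic weights.** Let $\mu$ now be a finite positive Borel measure on $\overline{\mathbb D}$. Keep the definition of $V_\mu$ from Section 1, and replace $P_\mu$ by Aleman's weight [1]
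$$
U_\mu=\int U_\zeta\,d\mu(\zeta),\qquad
U_\zeta(z)=
\begin{cases}
\dfrac{1-|z|^2}{|1-\bar\zeta z|^2}, & \zeta\in\mathbb T,\\[3mm]
\dfrac1{1-|\zeta|^2}\log\left|\dfrac{1-\bar\zeta z}{z-\zeta}\right|^2, & \zeta\in\mathbb D .
\end{cases}
$$
Our proof used only two properties of the weight. One is that $D_\mu=\int D_\zeta\,d\mu(\zeta)$, with each $D_\zeta$ satisfying (3). The other, used in (10), is that the weight is at least $(1-|z|^2)V_\mu$.

For $\zeta\in\mathbb D$, formula (3) is the Littlewood–Paley identity (1) after a Möbius change of variable sending $\zeta$ to $0$. The bound $U_\zeta(z)\ge(1-|z|^2)/|1-\bar\zeta z|^2$ follows from $\log(1/x)\ge1-x$. Sections 3–5 therefore also prove Luo's extension [9, Theorem 1.1] of the Theorem to measures on $\overline{\mathbb D}$.
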